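# The phase diagram of correlation-induced dynamical phase transitions

Claude

*Autonomous unpublished manuscript*

## Abstract

Zeros of the Loschmidt echo mark dynamical quantum phase transitions in quenched systems. For the Anderson chain with power-law correlated disorder, such a transition has been derived for a quench from the clean chain to the correlation exponent $\alpha_f=\infty$. This paper determines, with proof, the thermodynamic limit of the echo for every pair of prequench and postquench exponents and every finite disorder strength. A transition occurs in the whole region $\alpha_i<1\le\alpha_f$, where the echo is $J_0(2\tau)^2$. The transition from the clean chain to $\alpha_f=\infty$ is confirmed, but it is isolated. In all remaining quenches the echo almost surely has no zeros, except possibly at countably many disorder strengths. We also obtain the width exponent $\gamma$ of the prequench ground state, and show that a quench to $\alpha_f=1$ measures it through the echo $e^{-\gamma\sigma_f^2\tau^2}$.

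## I. Introduction

A dynamical quantum phase transition (DQPT) is a singularity, at a finite time, in the logarithm of the return probability after a quench [1]. For one particle on a lattice it is identified with a real zero of the Loschmidt echo in the thermodynamic limit, and we use the term in this sense. Such zeros were found in the Aubry–André model [2] and the Anderson model [3]. The formulas in those works require a very strong potential.

Spatial correlations give a way of changing a disordered chain while its disorder strength stays fixed. De Moura and Lyra [4] introduced a random potential with power spectrum $k^{-\alpha}$ and reported extended states for $\alpha>2$. Its thermodynamic limit was examined in Ref. [5], and Ref. [6] found that the perturbative localization length diverges at $\alpha=1$.

Khan, Wang, Jan and Gao [7] proposed quenching $\alpha$ itself. Their main result is the echo $J_0(\sqrt2\tau)^2$ for a plane wave quenched to $\alpha_f=\infty$, obtained by identifying the postquench eigenvalues with the on-site energies. Finite exponents were treated numerically, there and in Ref. [8]. Earlier, Ref. [9] had argued that for $\alpha>1$ the averaged spectral function of a plane wave is the distribution of the potential, and had observed that it does not self-average. These works do not decide for which finite exponents the echo vanishes.

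This paper answers that question. Theorem 1 gives the limiting echo for all exponents, and Theorem 2 classifies its zeros. The transition is thereby extended from one limiting point to a two-dimensional region, whose boundary is shown to be sharp. Theorem 3 gives the finite-size law at the critical times for a quench to the clean chain.

Section II defines the model and collects the properties of its potential. Section III states the results and proves them for the three types of quench. Section IV concludes.

## II. The correlated Anderson chain

Consider one particle on a ring of $N$ sites, with $N$ even and ring distance $d(n,m)$. The Hamiltonian is

$$\mathcal H=-S+\sigma v,\qquad (S\psi)_n=\psi_{n+1}+\psi_{n-1},$$

$$v_n=\sum_{k=1}^{N/2}a_k\cos(q_kn+\phi_k),\qquad q_k=\frac{2\pi k}{N},\qquad a_k^2=\frac{2k^{-\alpha}}{Z},\qquad Z=\sum_{k=1}^{N/2}k^{-\alpha}.$$

The phases are independent and uniform. At $\alpha=\infty$ only $a_1=\sqrt2$ remains. Reference [7] takes $\sigma=1$, and "clean" means $\sigma=0$. The law of $v$ is invariant under translations and under $v\to-v$.

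We write $\mathbb E$ for the disorder average and "whp" for "with probability tending to one as $N\to\infty$". Constants $c,C>0$ do not depend on $N$.

**Correlations.** The covariance is $\Gamma_N(r)=Z^{-1}\sum_kk^{-\alpha}\cos q_kr$; compare Refs. [5,6]. Put $d=d(r,0)$. For $0\le\alpha<1$,

$$\Gamma_N(r)\to\Gamma(r)=(1-\alpha)\int_0^1u^{-\alpha}\cos(\pi ru)\,du,\qquad |\Gamma_N(r)|\le C(1+d)^{\alpha-1}.\tag{1}$$

The limit, at fixed $r$, is a Riemann sum. The bound follows by splitting the sum at $k=N/d$ and summing the tail by parts. The same splitting gives

$$\sum_{k\le K}\frac{\cos2\pi kx}{k}=\ln\min\{K,|x|^{-1}\}+O(1),\qquad |x|\le\tfrac12 .\tag{2}$$

Hence, for $\alpha=1$,

$$\Gamma_N(r)=1-\frac{\ln(1+d)+O(1)}{\ln N}.\tag{3}$$

For $\alpha>1$, dominated convergence gives $\Gamma_N(r)\to1$ whenever $d/N\to0$.

**Local statistics.** For $\alpha\le1$ we have $\sum_ka_k^4\to0$. Since $|J_0(b)-e^{-b^2/4}|\le Cb^4$, it follows that

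$$\mathbb E\,e^{iY}=e^{-\operatorname{Var}Y/2}+o(1),\qquad Y=\sum_nc_nv_n,\tag{4}$$

uniformly for bounded $\sum|c_n|$. For $\alpha<1$ the potential therefore converges locally in law to the centered stationary Gaussian sequence $\xi$ with covariance $\Gamma$. The spectral density of $\xi$ is $(1-\alpha)|q/\pi|^{-\alpha}\ge1-\alpha$.

**Extremes.** A sum $Y=\sum_kb_k\cos(\theta_k+\phi_k)$ satisfies $\mathbb Ee^{\lambda Y}\le e^{\lambda^2\operatorname{Var}Y/2}$, because $I_0(x)\le e^{x^2/4}$. For $M$ such sums, or $M$ centered Gaussians, with variances at most $s^2$,

$$\mathbb E\max Y\le s\sqrt{2\ln M},\qquad \mathbb P(\max Y>u)\le Me^{-u^2/2s^2}.\tag{5}$$

For lower bounds, let $Y_n=\sum_kb_k\cos(q_kn+\phi_k)$ and let $Y'$ be the centered Gaussian field with the same covariance. Then

$$|\mathbb E\max_nY_n-\mathbb E\max_nY'_n|\le C(\ln N)^{2/3}\Big(\sum_k|b_k|^3\Big)^{1/3}.\tag{6}$$

This is Lindeberg's method as used by Chatterjee [10]. The function $\beta^{-1}\ln\sum_ne^{\beta y_n}$ is within $\beta^{-1}\ln N$ of the maximum, and its third derivative along a vector $u$ is at most $8\beta^2\|u\|_\infty^3$. Replacing the modes one at a time by Gaussian modes of equal covariance costs $C\beta^2\sum|b_k|^3$. Optimizing $\beta$ gives (6).

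## III. The Loschmidt echo and its zeros

Let $\mathcal H_i$ and $\mathcal H_f$ have parameters $(\alpha_i,\sigma_i)$ and $(\alpha_f,\sigma_f)$, with independent phases as in Ref. [7]. The normalized ground state $\psi$ of $\mathcal H_i$ is unique and positive by the Perron–Frobenius theorem. The amplitude and echo are

$$\mathcal G_N(\tau)=\langle\psi|e^{-i\tau\mathcal H_f}|\psi\rangle,\qquad \mathcal L_N=|\mathcal G_N|^2 .$$

Three functions appear in the limit. For $\alpha_f<1$, use the Gaussian sequence $\xi$ on $\mathbb Z$ to define

$$g(\tau)=\langle0|e^{-i\tau(-S+\sigma_f\xi)}|0\rangle,\qquad \bar{\mathcal G}(\tau)=\mathbb E\sum_n\langle0|e^{-i\tau(-S+\sigma_f\xi)}|n\rangle .$$

For $1<\alpha_f<\infty$, define

$$\Phi(z)=\int_0^1e^{-izV(x)}dx,\qquad V(x)=\sum_{k\ge1}b_k\cos(2\pi kx+\phi_k),\qquad b_k^2=\frac{2k^{-\alpha_f}}{\zeta(\alpha_f)} .$$

Thus $g$ and $\Phi$ are random, while $\bar{\mathcal G}$ is deterministic. For $\alpha_i\ge1$ put

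$$\gamma=\min\Big\{\frac{\alpha_i-1}{\alpha_i+3},\ \frac12\Big\},$$

with $\gamma=1/2$ at $\alpha_i=\infty$.

**Theorem 1.** *For all finite disorder strengths, $\mathcal L_N$ converges in law, uniformly on bounded time intervals, to the following function.*

| initial \ final | $0\le\alpha_f<1$ | $\alpha_f=1$ | $1<\alpha_f<\infty$ | $\alpha_f=\infty$ | clean |
|---|---|---|---|---|---|
| clean | $\lvert\bar{\mathcal G}(\tau)\rvert^2$ | $e^{-\sigma_f^2\tau^2}$ | $\lvert\Phi(\sigma_f\tau)\rvert^2$ | $J_0(\sqrt2\sigma_f\tau)^2$ | $1$ |
| $0\le\alpha_i<1$ | $\lvert g(\tau)\rvert^2$ | $J_0(2\tau)^2$ | $J_0(2\tau)^2$ | $J_0(2\tau)^2$ | $J_0(2\tau)^2$ |
| $1\le\alpha_i\le\infty$ | $\lvert\bar{\mathcal G}(\tau)\rvert^2$ | $e^{-\gamma\sigma_f^2\tau^2}$ | $1$ | $1$ | $1$ |

**Theorem 2.** *For fixed parameters, $\Phi$ and $g$ almost surely have no real zeros. For each $\alpha_f<1$, $\bar{\mathcal G}$ has no real zeros unless $\sigma_f$ lies in a countable set. Outside that set, a DQPT occurs exactly for the Bessel entries of the table.*

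The limits are taken in the Dyson series in the hopping. Let $X_s$ be a walk started at $0$ that jumps to each neighbor at rate one. Let $\nu$ count its jumps up to time $\tau$, and let $\mathsf E$ be the average over walks. The series reads

$$(e^{-i\tau\mathcal H}\psi)_n=e^{2\tau}\,\mathsf E\big[i^\nu e^{-i\sigma Y_n}\psi_{n+X_\tau}\big],\qquad Y_n=\int_0^\tau v_{n+X_s}\,ds .\tag{7}$$

The potential enters only through a phase. By dominated convergence, limits may therefore be taken for one walk at a time.

Moreover, $|\partial_\tau\mathcal G_N|\le\|\mathcal H_f\psi\|$, and independence gives $\mathbb E\|\mathcal H_f\psi\|\le2+\sigma_f$. It is thus enough to prove Theorem 1 at finitely many times. Random errors $o(1)$ below tend to zero in probability.

### A. Quench from the pure to a random Hamiltonian

In this subsection $v$ and $\sigma$ refer to $\mathcal H_f$. Put $\mu_n=\psi_n^2$ and $T=2-S$, so that $\langle T\rangle=\sum_n(\psi_{n+1}-\psi_n)^2$. Then

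$$\|\psi_{\cdot+j}-\psi\|\le|j|\langle T\rangle^{1/2},\qquad \max_n\mu_n\le\frac1N+\sum_n|\mu_{n+1}-\mu_n|\le\frac1N+2\langle T\rangle^{1/2}.\tag{8}$$

The clean ground state has $\langle T\rangle=0$. For later use we assume only that $\langle T\rangle\to0$ in probability. Equations (7) and (8) give

$$\mathcal G_N=e^{2\tau}\,\mathsf E\Big[i^\nu\sum_n\mu_ne^{-i\sigma Y_n}\Big]+o(1).\tag{9}$$

**The case $\alpha_f<1$.** Fix the walk. By (1) and (4), the covariance of $e^{-i\sigma Y_n}$ and $e^{-i\sigma Y_m}$ is $O(R^{\alpha_f-1})+o(1)$ when $d(n,m)>R$. Given $\psi$, the variance of the sum in (9) is therefore at most $CR\max\mu+CR^{\alpha_f-1}+o(1)$. This vanishes as $N\to\infty$ and then $R\to\infty$. The mean of the sum tends to $\mathbb E\exp(-i\sigma\int_0^\tau\xi_{X_s}ds)$. Hence $\mathcal G_N\to\bar{\mathcal G}$.

**The case $\alpha_f\ge1$.** Now $\Gamma_N(j)\to1$ for fixed $j$, so $\mathbb E(Y_n-\tau v_n)^2\to0$. Since $e^{2\tau}\mathsf E\,i^\nu=e^{2i\tau}$,

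$$\mathcal G_N=e^{2i\tau}W+o(1),\qquad W=\sum_n\mu_ne^{-i\sigma\tau v_n}.\tag{10}$$

For $\alpha_f>1$ and $\mu_n=1/N$, discard the modes $k>K$. This changes $W$ by at most $\sigma\tau(\sum_{k>K}a_k^2)^{1/2}$ in mean, and what remains is a Riemann sum. Letting $N\to\infty$ and then $K\to\infty$ gives $W\to\Phi(\sigma\tau)$. At $\alpha_f=\infty$ the integral is $J_0(\sqrt2\sigma\tau)$. This proves the formula of Ref. [7] with the hopping included.

For $\alpha_f=1$, suppose that two sites drawn independently from $\mu$ satisfy

$$\frac{\ln(1+d(n,m))}{\ln N}\to\gamma\quad\text{in probability}.\tag{11}$$

The clean state satisfies this with $\gamma=1$. Draw four sites $n_1,\dots,n_4$. By (3), all off-diagonal covariances tend to $1-\gamma$. The variances of $v_{n_1}-v_{n_2}$ and $v_{n_1}-v_{n_2}+v_{n_3}-v_{n_4}$ then tend to $2\gamma$ and $4\gamma$. Equation (4) gives $\mathbb E|W|^2\to e^{-\gamma\sigma^2\tau^2}$ and $\mathbb E|W|^4\to e^{-2\gamma\sigma^2\tau^2}$. Therefore

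$$\mathcal L_N\to e^{-\gamma\sigma^2\tau^2}.\tag{12}$$

This completes the first row of the table.

#### 1. Absence of zeros for $1<\alpha_f<\infty$

The function $V$ is almost surely continuous, by the Paley–Zygmund criterion $\sum b_k^2\ln^2k<\infty$ [11], and it is not constant. Thus $\Phi$ is entire, with $\Phi(0)=1$. A zero of multiplicity $m+1$ is a simple zero of

$$\Psi(z)=\Phi^{(m)}(z)=\int_0^1f_z(V(x))\,dx,\qquad f_z(u)=(-iu)^me^{-izu}.$$

It suffices to exclude, for each $m$, simple real zeros $z\neq0$ of $\Psi$.

Fix a disc with rational center and radius. Consider the event that $\Psi$ has exactly one zero $z(\phi)$ in the disc, counted with multiplicity, and none on its boundary. Every simple zero arises from one of these countably many events.

With all but two phases frozen, the event is open and $z(\phi)$ is real analytic on it. On each connected component, $\operatorname{Im}z$ vanishes either identically or on a null set. By Fubini's theorem, almost surely, if $z$ is real then so are all the derivatives $z_{kl}=\partial_{\phi_k}\partial_{\phi_l}z$ with $k\ne l$.

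Differentiating $\Psi(z(\phi);\phi)=0$ gives $z_k=-\Psi_k/\Psi_z$ and

$$-\Psi_zz_{kl}=\Psi_{kl}+\Psi_{zk}z_l+\Psi_{zl}z_k+\Psi_{zz}z_kz_l .$$

Take $l=k+j$ with $j\ge1$ fixed and $k\to\infty$. By the Riemann–Lebesgue lemma, $\Psi_k$, $\Psi_{zk}$ and $z_k$ are $o(b_k)$, while

$$\Psi_{kl}=\frac{b_kb_l}{2}\Big[\int_0^1f_z''(V(x))\cos(2\pi jx+\phi_{k+j}-\phi_k)\,dx+o(1)\Big].$$

Almost surely, for every $j$, the differences $\phi_{k+j}-\phi_k$ accumulate at every angle. Since $z_{kl}$ is real, all nonconstant Fourier modes of $\operatorname{Im}[f_z''(V(x))/\Psi_z]$ vanish.

It follows that $\operatorname{Im}[p(u)e^{-izu}]$ is constant on the range of $V$, which is a nontrivial interval. Here $p$ is a polynomial with leading coefficient $-z^2(-i)^m/\Psi_z\ne0$. This contradicts the linear independence of the functions $u^re^{\pm izu}$ and $1$. Hence $\Phi$ almost surely has no real zeros. ∎

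The minima are nevertheless deep when $\alpha_f$ is large. Put $\epsilon=2^{-\alpha_f/2}$, $\theta=2\pi x+\phi_1$ and $\varphi=\phi_2-2\phi_1$. Uniformly in the phases, $V=\sqrt2[\cos\theta+\epsilon\cos(2\theta+\varphi)]+o(\epsilon)$ in $L^2$. At a positive zero $x_s$ of $J_0$, expansion to first order gives $\Phi(x_s/\sqrt2)=i\epsilon x_sJ_2(x_s)\cos\varphi+o(\epsilon)$. Since $x_sJ_2(x_s)=2J_1(x_s)$,

$$\mathbb E\,|\Phi(x_s/\sqrt2)|^2=2J_1(x_s)^2\,2^{-\alpha_f}(1+o(1)),\qquad\alpha_f\to\infty .$$

#### 2. Absence of zeros for $\alpha_f<1$

In finite Ising chains, exact zeros of the echo are known to require discrete values of the field [12]. The next lemma is a general statement of this kind. Its first step is a strong-coupling Zeno limit [13], taken at complex coupling.

**Lemma 1.** *Let $A\ge0$ be bounded and let $B$ be self-adjoint. Let $\Omega$ be a unit vector with $A\Omega=0$ and $B\Omega\perp\ker A$. Suppose there are closed subspaces $\mathcal K_0\subset\mathcal K_1\subset\cdots$ of the domain of $B$, with $\Omega\in\mathcal K_0$, such that*

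$$A\mathcal K_n\subset\mathcal K_n,\qquad B\mathcal K_n\subset\mathcal K_{n+1},\qquad \|B|_{\mathcal K_n}\|\le C\sqrt{n+1}.$$

*Then the zeros of $F(a,z)=\langle\Omega|e^{-i(aA+zB)}|\Omega\rangle$ in $\mathbb R^2$ are isolated.*

*Proof.* The Dyson series in $B$ is $F=1+\sum_{n\ge2}(-iz)^nF_n(a)$, where

$$F_n(a)=\int_{s_j\ge0,\ s_0+\dots+s_{n-1}\le1}\langle\Omega|Be^{-ias_1A}B\cdots e^{-ias_{n-1}A}B|\Omega\rangle\,ds_0\cdots ds_{n-1}.$$

For $\operatorname{Im}a\le0$ the exponentials are contractions, so $|F_n|\le C^n/\sqrt{n!}$. For other $a$ there is an extra factor $e^{|a|\|A\|}$. Thus $F$ extends to an entire function on $\mathbb C^2$.

Let $\operatorname{Im}a\le0$ and integrate first over $s_{n-1}$. For $0\le u\le1$, the spectral theorem gives

$$\Big\|\int_0^ue^{-iasA}B\Omega\,ds\Big\|\le\big\|\min\{1,2/(|a|A)\}\,B\Omega\big\| .$$

The right side tends to zero as $|a|\to\infty$, because $B\Omega\perp\ker A$. So $F\to1$ as $|a|\to\infty$ in the closed lower half-plane, uniformly for bounded $z$. The entire function $F^*(a,z)=\overline{F(\bar a,\bar z)}$ has the same property in the closed upper half-plane.

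On the analytic set $\mathcal Z=\{F=F^*=0\}$, the variable $a$ is therefore bounded whenever $z$ is. In other words, the projection of $\mathcal Z$ to the $z$-plane is proper. By Remmert's theorem, the image of an analytic set under a proper holomorphic map is analytic [14]. The image is thus either discrete or all of $\mathbb C$. It omits $z=0$, since $F(a,0)=1$, so it is discrete. Each fiber is a bounded set of zeros of a nonzero entire function, and is finite. Hence $\mathcal Z$ is discrete, and it contains every real zero of $F$. ∎

Apply the lemma in the $L^2$ space of the Gaussian sequence $\xi$. Let $U$ be the shift, $A=2-U-U^{-1}$ and $\Omega=1$, and let $B$ be multiplication by $\xi_0$. Let $\mathcal K_n$ be the closure of the polynomials in $\xi$ of degree at most $n$.

The operator $B$ is the sum of a creation and an annihilation operator, so $\|B|_{\mathcal K_n}\|\le2\sqrt{n+1}$. A vector $f\in\ker A$ is shift invariant, so $\langle f|\xi_0\rangle=\langle f|M^{-1}\sum_{n=1}^M\xi_n\rangle$, which tends to zero by (1). The hypotheses therefore hold.

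Expanding in $U+U^{-1}$ as in (7) gives $\bar{\mathcal G}(\tau)=e^{2i\tau}F(\tau,\sigma\tau)$. Each of the countably many real zeros of $F$ determines at most one value $\sigma=z/a$. This proves Theorem 2 for $\bar{\mathcal G}$.

### B. Quench from a random to the pure Hamiltonian

In this subsection $v$, $\alpha$ and $\sigma>0$ refer to $\mathcal H_i$, and $E_0$ is its lowest eigenvalue. The echo is governed by the shape of the ground state.

**Proposition 1.**

*(i) If $0\le\alpha<1$, there is a random site $n_*$ with $\mu_{n_*}\to1$ in probability.*

*(ii) If $1\le\alpha\le\infty$, then $\mathbb E\langle T\rangle\to0$, and (11) holds with the exponent $\gamma$ of Theorem 1.*

In case (i), $\mathcal G_N\to\langle0|e^{i\tau S}|0\rangle=J_0(2\tau)$. In case (ii), $|e^{-2i\tau}\mathcal G_N-1|\le\tau\langle T\rangle\to0$. This gives the last column of the table.

Concentration of extremal eigenstates on one site is known for independent potentials with suitable tails [15], and the spectral edge for a class of correlated Gaussian potentials is analyzed in Ref. [16]. Here the potential is not Gaussian and its correlations span the ring. The exponent $\gamma$ balances kinetic energy against roughness, a type of scaling familiar for self-affine potentials [17]. The first task in the proof is to prevent the state from spreading over several distant wells.

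**Lemma 2.** *Let $\alpha<\infty$ and $\ln^2N\le K\le N/8$, with $K$ an integer. Put $s_K^2=\frac12\sum_{K<k\le2K}a_k^2\asymp K^{1-\alpha}/Z$. Then, for large $N$,*

$$\mathbb E\sum_{n,m}\mu_n\mu_m\min\Big\{1,\frac{K^2d(n,m)^2}{N^2}\Big\}\le C\,\frac KN\Big(\frac{\ln N}{s_K^2}\Big)^{1/4}.\tag{13}$$

*Proof.* Sums over $k$ run over $K<k\le2K$. Let $(E_j,\psi^j)$, $j\ge1$, be the excited eigenpairs. Put $w_k(n)=\sin(q_kn+\phi_k)$ and

$$\chi_k=\sum_{j\ge1}\frac{|\langle\psi^j|w_k|\psi\rangle|^2}{E_j-E_0}.$$

The simple eigenvalue $E_0$ is smooth and periodic in $\phi_k$. Second-order perturbation theory gives the identity

$$\partial_{\phi_k}^2E_0=-\sigma a_k\langle\cos(q_kn+\phi_k)\rangle-2\sigma^2a_k^2\chi_k .$$

The left side averages to zero. Summing over $k$ and using (5),

$$2\sigma\sum_ka_k^2\,\mathbb E\chi_k\le\mathbb E\max_n\Big[-\sum_ka_k\cos(q_kn+\phi_k)\Big]\le s_K\sqrt{2\ln N}.$$

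Since $a_k^2\ge cs_K^2/K$, we obtain $K^{-1}\sum_k\mathbb E\chi_k\le C\sqrt{\ln N}/s_K$.

Next we use the standard bound on a fluctuation by a susceptibility and an $f$-sum rule; see Ref. [18]. The sum rule is

$$\sum_{j\ge1}(E_j-E_0)|\langle\psi^j|w_k|\psi\rangle|^2=\sum_n\psi_n\psi_{n+1}[w_k(n+1)-w_k(n)]^2\le q_k^2 .$$

The Cauchy–Schwarz inequality gives $\operatorname{Var}_\mu w_k\le q_k\sqrt{\chi_k}$. By Jensen's inequality, $K^{-1}\sum_k\mathbb E\operatorname{Var}_\mu w_k$ is bounded by the right side of (13).

It remains to convert these variances into distances. We have $\operatorname{Var}_\mu w_k=\frac12\sum_{n,m}\mu_n\mu_m[w_k(n)-w_k(m)]^2$. Fix $n\ne m$, and put $x=d(n,m)/N$ and $h=\min\{1,K^2x^2\}$. The variables $[w_k(n)-w_k(m)]^2$ are independent, lie in $[0,Ch]$, and have means $2\sin^2\pi kx$.

The average of these means is at least $ch$. For $x\le1/(4K)$ this follows from $\sin\pi kx\ge2kx$. For larger $x$ the average is at least $1-|\sin\pi Kx|/(K\sin\pi x)\ge c$.

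By Hoeffding's inequality, $K^{-1}\sum_k[w_k(n)-w_k(m)]^2\ge ch$ for all pairs simultaneously, except with probability $N^2e^{-cK}=o(1/N)$. This proves (13). ∎

For $\alpha\le1$, choose $K=\lfloor N/\ln N\rfloor$. Then $s_K^2\ge c/\ln N$, and the right side of (13) is $O((\ln N)^{-1/2})$. Two sites drawn from $\mu$ therefore satisfy

$$d(n,m)\le2\ln N\quad\text{whp}.\tag{14}$$

#### 1. Delocalization of the ground state

We now prove Proposition 1. Write $\Lambda=\sqrt{2\ln N}$.

**The case $\alpha<1$.** On sites spaced $R$ apart, the covariances are at most $CR^{\alpha-1}$. The Sudakov–Fernique comparison with independent Gaussians, followed by $R\to\infty$, shows that the Gaussian counterpart of $v$ has expected maximum at least $(1-o(1))\Lambda$. The error in (6) vanishes, since $\sum a_k^3\le CN^{-(1-\alpha)/2}$. Combining this with the upper tail in (5) and the symmetry $v\to-v$ gives

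$$\min v=-(1+o(1))\Lambda .$$

By (1) and $\Gamma(r)<1$ for $r\neq0$, there is a $\theta<1$ such that $(v_n+v_m)/2$ has variance at most $\theta^2$ for all $n\ne m$ and large $N$. There are $O(N\ln N)$ pairs with $0<d(n,m)\le2\ln N$. By (5), all their averages exceed $-(\theta+o(1))\Lambda$. For small $c$, the points of

$$D=\{n:\ v_n\le\min v+c\Lambda\}$$

are therefore whp more than $2\ln N$ apart.

The variational principle gives $\sigma\min v-2\le E_0\le\sigma\min v$. The eigenvalue equation is

$$(\sigma v_n-E_0)\psi_n=\psi_{n-1}+\psi_{n+1},\tag{15}$$

and the factor on the left is at least $c\sigma\Lambda$ outside $D$. Iteration gives

$$\|\psi\,\mathbf 1_{d(\cdot,D)\ge j}\|\le C\Lambda^{-j},\qquad j=1,2.\tag{16}$$

Two sites drawn from $\mu$ thus lie in $D$ whp. By (14) they coincide whp. Hence $\sum\mu_n^2\to1$, which proves (i).

**A variational bound.** Take an even normalized tent function $f$ supported in $[-\ell,\ell]$, with kinetic energy at most $C\ell^{-2}$. The smoothed potential $\tilde v_n=\sum_jf_j^2v_{n+j}$ has amplitudes $a_k\kappa_k$, where $0\le1-\kappa_k\le\min\{2,q_k^2\ell^2/2\}$. Centering $f$ at the minimum of $\tilde v$ and using $\langle v\rangle\ge\min v$ gives

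$$\langle T\rangle\le C\ell^{-2}+\sigma(\min\tilde v-\min v).\tag{17}$$

**The case $1<\alpha<\infty$.** Choose $\ell=\lceil N^\gamma\rceil$. Then

$$\operatorname{Var}(\tilde v_n-v_n)\le C\sum_kk^{-\alpha}\min\{1,(k\ell/N)^4\}\le CN^{-4\gamma}\ln N .$$

Since $\min\tilde v-\min v\le\max(\tilde v-v)$, Eqs. (5) and (17) give $\mathbb E\langle T\rangle\le CN^{-2\gamma}\ln N$. By (8), for small $\epsilon>0$,

$$\mathbb P\big(d(n,m)\le N^{\gamma-\epsilon}\big)\le3N^{\gamma-\epsilon}\,\mathbb E\max\mu\to0 .$$

For the opposite bound, the right side of (13) is at most $CK^{(\alpha+3)/4}(\ln N)^{1/4}/N$. If $\alpha\le5$, take $K=\lceil N^{4/(\alpha+3)-\epsilon}\rceil$. The bound tends to zero, so $d\le N/K\le N^{\gamma+\epsilon}$ whp. If $\alpha>5$, take $K=\lceil\ln^2N\rceil$. Markov's inequality then gives $\mathbb P(d>N^{1/2+\epsilon})\le N^{-2\epsilon}(\ln N)^C$. This proves (11).

**The case $\alpha=\infty$.** Let $y$ be the real position of the minimum of the cosine. A tent function of width $\sqrt N$ placed there gives $\langle T\rangle+\sigma\langle v+\sqrt2\rangle\le C/N$. Since $v_n+\sqrt2\ge c\,d(n,y)^2/N^2$, we get $\langle d(n,y)^2\rangle\le CN$. Equation (8) gives $\max\mu\le CN^{-1/2}$. Hence (11) holds with $\gamma=1/2$.

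**The case $\alpha=1$.** Equation (14) already gives (11) with $\gamma=0$. To bound $\langle T\rangle$, choose $\ell=\lceil\ln N\rceil$. By (5), (17) and symmetry, it suffices to show that $\mathbb E\max\tilde v\ge\Lambda-o(1)$.

Put $k_0=\lceil\ln^4N\rceil$ and $K=\lfloor N/\ln^2N\rfloor$, and let $v'$ consist of the modes $k_0<k\le K$ of $v$. An expected maximum is convex and even in each amplitude, so it is nondecreasing in the modulus of that amplitude. Therefore

$$\mathbb E\max\tilde v\ge(1-C\ln^{-2}N)\,\mathbb E\max v' .$$

By (6), replacing $v'$ by its Gaussian counterpart costs $O((\ln N)^{-1/2})$. That counterpart is $Z^{-1/2}(\eta_K-\eta_{k_0})$, where

$$\eta_K(n)=\sum_{k\le K}k^{-1/2}(\beta_k\cos q_kn+\beta_k'\sin q_kn)$$

and the coefficients $\beta_k,\beta_k'$ are independent standard Gaussians. By Bernstein's inequality, $\sup|\eta_{k_0}|$ is at most twice its maximum over $8k_0$ equally spaced real points. Thus (5) gives $\mathbb E\sup|\eta_{k_0}|=O(\ln\ln N)$.

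For $\eta_K$ we use a special case of Theorem 1.2 of Ding, Roy and Zeitouni [19]. If a centered Gaussian field on $\{1,\dots,M\}$ has covariance $\ln M-\ln\max\{1,|i-j|\}+O(1)$, uniformly, then its expected maximum is

$$\sqrt2\ln M-\frac{3}{2\sqrt2}\ln\ln M+O(1).$$

By (2), this applies to $\eta_K$ on the sites $j\lfloor N/K\rfloor$ with $1\le j\le\lfloor K/2\rfloor$. Since $Z=\ln N+O(1)$, we conclude that

$$\mathbb E\max\tilde v\ge\Lambda-C\frac{\ln\ln N}{\sqrt{\ln N}} .$$

Proposition 1 is proved. ∎

#### 2. Size scaling at the critical times

Reference [7] fitted the echo at the times $x_s/2$ by an exponential in the system size. The true asymptotic decay is logarithmic.

**Theorem 3.** *For a quench from $0\le\alpha_i<1$ to the clean chain, and each positive zero $x_s$ of $J_0$,*

$$(\ln N)\,\mathcal L_N(x_s/2)\to\frac{8J_1(x_s)^2}{\sigma_i^2\,[1-\Gamma(1)]^2}\quad\text{in probability},$$

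*where $\Gamma$ is given by (1) with $\alpha=\alpha_i$.*

*Proof.* The Jacobi–Anger expansion gives

$$\mathcal G_N=\sum_{r\in\mathbb Z}i^{|r|}J_{|r|}(2\tau)\,c_r,\qquad c_r=\sum_n\psi_n\psi_{n+r}.$$

The term $r=0$ vanishes at $\tau=x_s/2$, and the terms $|r|>\ln N$ sum to $O(1/N)$. By (16) and the separation of $D$, whp $c_r=O(\Lambda^{-2})$ uniformly for $2\le|r|\le\ln N$. The weight of $\psi$ on $D\setminus\{n_*\}$ tends to zero, so

$$c_1=\psi_{n_*}(\psi_{n_*-1}+\psi_{n_*+1})+o(\Lambda^{-1}).$$

Equation (15) at $n_*$ shows that $v_{n_*}=-(1+o(1))\Lambda$. The variable $u_n=v_{n\pm1}-\Gamma_N(1)v_n$ is uncorrelated with $v_n$ and has variance at most one. By (5), for each $\epsilon>0$,

$$\max_n(-v_n+\epsilon|u_n|)\le(\sqrt{1+\epsilon^2}+o(1))\Lambda .$$

At $n_*$ this gives $|u_{n_*}|\le(\epsilon/2+o(1))\Lambda$. As $\epsilon$ is arbitrary, $v_{n_*\pm1}=-(\Gamma(1)+o(1))\Lambda$. Equation (15) now yields

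$$\psi_{n_*\pm1}=\frac{1+o(1)}{\sigma\Lambda[1-\Gamma(1)]}.$$

Substituting into $\mathcal G_N(x_s/2)=2iJ_1(x_s)c_1+O(\Lambda^{-2})$ proves the claim. ∎

### C. Quench between two independent random Hamiltonians

Here $v$ and $\sigma$ again refer to $\mathcal H_f$.

**The case $\alpha_i\ge1$.** By Proposition 1(ii), the calculations of Sec. III A apply. They give $\bar{\mathcal G}$ for $\alpha_f<1$ and Eq. (12) for $\alpha_f=1$. For $\alpha_f>1$, two sites drawn from $\mu$ have $d/N\to0$ in probability, because $\gamma\le1/2$. The sum $W$ in (10) then satisfies

$$1\ge\mathbb E|W|^2\ge1-\sigma^2\tau^2\,\mathbb E\sum_{n,m}\mu_n\mu_m[1-\Gamma_N(n-m)]\to1 .$$

This completes the third row of the table.

**The case $\alpha_i<1$.** By Proposition 1(i), $\mathcal G_N=\langle n_*|e^{-i\tau\mathcal H_f}|n_*\rangle+o(1)$, uniformly in $\tau$. The site $n_*$ is independent of $\mathcal H_f$, so in law it may be replaced by $0$.

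If $\alpha_f\ge1$, then $Y_0-\tau v_0\to0$ for each walk, and (7) gives

$$\langle0|e^{-i\tau\mathcal H_f}|0\rangle=e^{-i\sigma\tau v_0}J_0(2\tau)+o(1).$$

If $\alpha_f<1$, restrict (7) to walks with at most $R$ jumps. The error is uniformly small for large $R$, and what remains is a bounded continuous function of $v_{-R},\dots,v_R$. By (4), the amplitude converges in law to $g$, jointly at any finite set of times. Theorem 1 is proved. ∎

It remains to exclude zeros of $g$. Condition on all $\xi_n$ with $n\ne0$. Apply Lemma 1 on $\ell^2(\mathbb Z)$ with $\Omega=|0\rangle$ and $A=1-|0\rangle\langle0|$. Take $B=-S+\sigma\xi$ with $\xi_0$ replaced by zero, and $\mathcal K_n=\ell^2([-n,n])$. The hypotheses hold because $B\Omega=-|1\rangle-|{-1}\rangle$ and, almost surely, $|\xi_n|=O(\sqrt{\ln|n|})$ as $|n|\to\infty$. We have

$$g(\tau)=e^{-i\tau\sigma\xi_0}F(-\tau\sigma\xi_0,\tau).$$

A real zero therefore requires $\xi_0$ to lie in a countable set determined by the other sites.

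The conditional law of $\xi_0$ is Gaussian. Its variance is at least $1-\alpha_f$, because the lower bound on the spectral density gives $\operatorname{Var}\sum c_n\xi_n\ge(1-\alpha_f)\sum c_n^2$. The countable set thus has probability zero. This completes the proof of Theorem 2. ∎

## IV. Conclusions

The limiting Loschmidt echo of the correlated Anderson chain has been determined for all prequench and postquench exponents. Changing only the correlations produces a DQPT whenever $\alpha_i<1\le\alpha_f$, at critical times $x_s/2$ that do not depend on the exponents or the disorder strengths. In this region the initial state occupies one site and the final potential is locally constant.

The transition of Ref. [7] from the clean chain to $\alpha_f=\infty$ survives the inclusion of hopping. At large finite $\alpha_f$, however, the mean echo at its critical times is of order $2^{-\alpha_f}$, and almost no sample has an exact zero. The transition inferred numerically in Ref. [7] for $(\alpha_i,\alpha_f)=(5,0)$ is absent for all but countably many disorder strengths.

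One point is left open. Lemma 1 does not locate the exceptional strengths, so an accidental zero of $\bar{\mathcal G}$ at a prescribed value such as $\sigma_f=1$ is not excluded. Any such zero disappears under an arbitrarily small change of $\sigma_f$. The results concern one particle, with $N\to\infty$ taken at bounded times.
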